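\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newcommand{\prf}{\smallskip\noindent{\it Proof}. }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}.}
\newcommand{\acl}{{\rm acl}}
\newcommand{\Cb}{\overline{\rm Cb}}
\newcommand{\td}{{\rm tr.deg}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ind}{\mathrel{\ooalign{\hss$\mid$\hss\cr
  \raisebox{-.9ex}{$\smile$}}}}

\begin{document}

\title{Canonical bases in fields with an arbitrary group of automorphisms}
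\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the canonical base property for finite-dimensional types in
fields of any characteristic equipped with any group of automorphisms.
In particular, Zilber's dichotomy holds for finite-dimensional types in
existentially closed fields of positive characteristic with several
automorphisms. The proof is algebraic and does not use Zariski
geometries. Applied to the group of all symmetries of an algebraic
incidence relation, the result says that, up to finite index and to
partial Frobenius maps, these symmetries are birational maps of bounded
degree.
\end{abstract}

\section*{Introduction}

The Canonical Base Property (CBP) is the model-theoretic form, isolated
by Pillay \cite{P2}, of a theorem of Campana and Fujiki. Pillay and
Ziegler \cite{PZ} proved it for differential and difference fields of
characteristic $0$ by means of jet spaces, and so obtained a short proof
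of Zilber's dichotomy in these fields. Moosa and Scanlon \cite{MS}
extended the method to finite-dimensional types in fields of
characteristic $0$ with finitely many free operators. The CBP does not
hold in all theories of finite rank \cite{HPP}.

In characteristic $p$ an automorphism may be given by an inseparable
correspondence, and it then induces no isomorphism of jet spaces.
Chatzidakis \cite{C} proved that difference fields have the CBP all the
same. Her proof reverses the implication of Pillay and Ziegler: it
deduces the CBP from the dichotomy theorem of Chatzidakis, Hrushovski and
Peterzil \cite{CHP} (see also \cite{CH2}), which rests on an adaptation
of the theory of Zariski geometries. Both results concern one
automorphism. To our knowledge, neither was known for two automorphisms,
commuting or not.

We give here a direct proof, valid for all groups of automorphisms. The
result can be stated without model theory. If $E$ and $F$ are
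algebraically closed subfields of some field, let $\Cb(F/E)$ be the least
algebraically closed subfield of $E$ over which $E$ and $F$ are free. Let
$\Frob$ be $x\mapsto x^p$ in characteristic $p>0$, and the identity in
characteristic $0$.

\medskip\noindent
{\bf Theorem \ref{main}$'$}. Let $E$ and $F$ be algebraically closed
fields, one of which has finite transcendence degree over $C=E\cap F$,
and assume that $E=\Cb(F/E)$. Let $\Gamma$ be any group of automorphisms
of the compositum $EF$ which leave $E$ and $F$ invariant. Then there are
a subgroup $\Gamma_0$ of finite index, homomorphisms
$\chi_1,\ldots,\chi_m:\Gamma_0\to\Z$, and finitely generated extensions
$K_1,\ldots,K_m$ of $C$, free over $C$, such that
$E=(K_1\cdots K_m)^{alg}$ and the maps $g_i=g\circ\Frob^{-\chi_i(g)}$,
$g\in\Gamma_0$, define an action of $\Gamma_0$ on $K_i$. For this action:
\begin{itemize}
\item[(a)] for some $n$, the fraction field of the $(n+1)$-st tensor
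power of $K_i$ over $C$ is algebraic over the subfield generated by $n$
of the factors and by its $\Gamma_0$-invariant elements;
\item[(b)] if $K_i=C(x)$, the degree of the locus of $(x,g_i(x))$ over
$C$ is bounded independently of $g\in\Gamma_0$.
\end{itemize}

To see what this means, let $(x,y)$ be a generic point of an irreducible
variety $W\subset X\times Y$, and let $E=C(x)^{alg}$, $F=C(y)^{alg}$. The
hypotheses say that a component of the fibre $W_x$ determines $x$ up to
finitely many choices, and that two general points are joined by a chain
of fibres. One may take for $\Gamma$ the group of {\em all} automorphisms
of the situation. Its elements are given by finite-to-finite
correspondences respecting $W$, with no a priori bound on their separable
or inseparable degrees. The theorem replaces $X$ by a product on whose
factors a subgroup of finite index acts by powers of Frobenius followed
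by birational maps of bounded degree. For cyclic $\Gamma$ this is in
substance the theorem of \cite{C}. The point is to find one decomposition
and one set of coordinates which serve for the whole group. Part (a)
gives:

\medskip\noindent
{\bf Theorem \ref{acfa}}. In an existentially closed field of any
characteristic with $n$ automorphisms, finite-dimensional types have the
CBP. A finite-dimensional type of SU-rank $1$ is one-based, or is
non-orthogonal to a field
$\{x\mid g(x)=\Frob^{\chi(g)}(x)\hbox{ for all }g\in G_0\}$, where $G_0$
has finite index in the free group on the $n$ automorphisms and
$\chi:G_0\to\Z$ is a homomorphism.

\medskip
For $n=1$ we obtain a new proof of the dichotomy of \cite{CHP} and of the
CBP of \cite{C}; neither is used below. We also give applications to
invariant subvarieties of algebraic groups and to descent.

The proof has three ingredients. The first is that a failure of
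one-basedness produces a generically finite map which ramifies along a
diagonal. By purity it ramifies along a divisor, and a subgroup of finite
index preserves a branch of this divisor. This forces minimal extensions
which are not one-based to have transcendence degree $1$, where a power
of Frobenius removes all inseparability. The use of purity to force
dimension $1$ is an idea of Castle \cite{Ca} and of Castle, Hasson and Ye
\cite{CHY}, who apply it to strongly minimal structures definable in
algebraically closed fields. The second ingredient, Proposition
\ref{conn}, bounds the inseparability of a function in terms of its
inseparability along two fibrations with no common quotient. It is close
in spirit to the work of Shen \cite{Sh} on foliations. The third is the
jet argument of \cite{PZ}, which we propagate along chains, as is done
along Segre sets in \cite{BER}. Chains of internal sets appear in
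\cite{MP}, following Campana, and the induction in section 3 is modelled
on the decomposition theorem in section 1 of \cite{C}.

\medskip
Section 1 sets up the language. Section 2 treats minimal extensions, and
section 3 decomposes canonical bases according to their Frobenius twist.
The main theorem is proved in section 4, and section 5 contains the
applications.

\section{Results on fields with a group action}

\begin{para}\label{sett}{\bf Setting}.
Fields lie in a large algebraically closed field of characteristic
$p\geq0$. The letter $q$ denotes a power of $p$, and $q=1$ if $p=0$. We
write $\acl(X)$ for the algebraic closure of the field generated by $X$,
$A^s$ for the separable closure of $A$, and $A\ind_CB$ if $A$ and $B$ are
algebraically independent over $C$. Independence and canonical bases are
thus those of the theory of algebraically closed fields. The following
facts about algebraically closed fields $C,C',D,E,F$ are standard; see
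\cite{P1}, or section 1 of \cite{C}.
\begin{enumerate}
\item $\Cb(F/E)$ contains $E\cap F$, and lies in the algebraic closure of
any infinite sequence of $E$-independent copies of $F$ over $E$. If one
of $E,F$ has finite transcendence degree over $E\cap F$, so does
$\Cb(F/E)$.
\item If $C\subseteq E\cap F$ and $C'\ind_CEF$, then
$\acl(EC')\cap\acl(FC')=\acl((E\cap F)C')$ and
$\Cb(\acl(FC')/\acl(EC'))=\acl(\Cb(F/E)C')$.
\item If $E\ind_DF$, then $\Cb(F/E)\subseteq\Cb(D/E)$.
\item Call $(E,F)$ {\em reduced} if $E=\Cb(F/E)$ and $F=\Cb(E/F)$. The
pair $(\Cb(F/E),\Cb(E/F))$ is always reduced, with intersection $E\cap F$.
\end{enumerate}
\end{para}

\begin{para}\label{walk}{\bf Walks}.
Let $A,B\subseteq N$ be algebraically closed fields, let $C=A\cap B$, and
assume that $n=\td(N/C)$ is finite. A {\em walk} is a sequence of
$C$-embeddings $\iota_0={\rm id},\iota_1,\ldots,\iota_k$ of $N$, with
images $N_i$, such that for odd $i$,
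$$\iota_i|_A=\iota_{i-1}|_A\quad\hbox{and}\quad
N_i\ind_{\iota_i(A)}N_0\cdots N_{i-1},$$
and such that the same holds for even $i>0$ with $B$ in place of $A$.

\smallskip\noindent
{\bf Lemma}. If $k\geq 2n+2$, then $N_k\ind_CN$.

\prf By transitivity, $N_k\ind_{N_i}N_0\cdots N_i$. Hence the integers
$d_i=\td(N_k/N_i)$ form a non-increasing sequence in $[0,n]$, and
$d_{i-1}=d_i=d_{i+1}$ for some $i$. Then
$\Cb(N_k/\acl(N_0\cdots N_{i+1}))$ is contained in
$N_{i-1}\cap N_i\cap N_{i+1}=\iota_i(A\cap B)=C$.
\end{para}

\begin{para}\label{gfields}{\bf $G$-fields}.
Let $G$ be a free group, of any rank. A {\em $G$-field} is an
algebraically closed field with an action of $G$. By an {\em extension}
$E/C$ we mean an extension of $G$-fields of finite transcendence degree.
Intersections and canonical bases of $G$-subfields of a $G$-field are
$G$-subfields.

As $G$ is free, an action on a field extends to its algebraic closure.
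So two $G$-fields can be amalgamated independently over a common
$G$-subfield. We use this without comment to enlarge the ambient
$G$-field. In particular, the copies in \ref{sett}(1) and the embeddings
in \ref{walk} can be chosen to respect the action. To {\em shrink} $G$ is
to replace it by a subgroup of finite index, which is again free.

Let $E,F$ be extensions of $C=E\cap F$. Take an equivariant walk of large
even length $k$ for $A=E$, $B=F$, $N=\acl(EF)$. Put $X_i=\iota_i(E)$ for
even $i$, and $X_i=\iota_i(F)$ for odd $i$. Then
$$X_0=E,\qquad \{X_{i-1},X_i\}=\{\iota_i(E),\iota_i(F)\},\qquad
X_k\ind_CEF,$$
and $X_k$ is isomorphic to $E$ over $C$. We call this a {\em chain} for
$(E,F)$.
\end{para}

\begin{para}\label{int}{\bf Internality}.
A {\em base change} of $E/C$ is an extension $\acl(EC')/C'$, where $C'$
is any $G$-field containing $C$; it is {\em independent} if $C'\ind_CE$.
Let $\cK$ be a class of extensions closed under isomorphism and base
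change. We say that $E/C$ is {\em $\cK$-internal} if there are
$C'\supseteq C$ with $C'\ind_CE$, and $D_1/C',\ldots,D_r/C'$ in $\cK$,
such that $E\subseteq\acl(C'D_1\cdots D_r)$. This corresponds to what is
usually called almost internality.

By amalgamating over $E$, one can take $C'$ independent over $C$ from any
given $G$-field. It follows that $\cK$-internal extensions are closed
under subextensions, composita and base change. They also satisfy
{\em descent}: if an independent base change of $E/C$ is $\cK$-internal,
so is $E/C$.
\end{para}

\begin{para}\label{transfer}{\bf Lemma} (cf.\ section 1 of \cite{C}).
Let $F/B$ be $\cK$-internal and let $E$ be a $G$-field. Put $A=\Cb(B/E)$
and $E'=\Cb(F/E)$, and assume $\td(E'/A)<\infty$. Then $E'/A$ is
$\cK$-internal.

\prf Take $E$-independent copies $(F_i,B_i)$ of $(F,B)$ over $E$ with
$E'\subseteq\acl(AF_1\cdots F_n)$. This last field is $\cK$-internal over
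$\acl(AB_1\cdots B_n)$, and $B_1\cdots B_n\ind_AE$. Conclude by descent.
\end{para}

\begin{para}\label{models}{\bf Separable models}.
Let $C\subseteq E$ be algebraically closed fields with $\td(E/C)<\infty$.
A {\em model} of $E$ over $C$ is a field $C(x)^s$, where $x$ is a
transcendence basis of $E$ over $C$. As $C$ is perfect, the separable
closure of any finitely generated field over $C$ with algebraic closure
$E$ is a model. Fix a model $L$. Then $E=\bigcup_qL^{1/q}$, and a field
$L'$ is a model if and only if $L^q\subseteq L'\subseteq L^{1/q}$ for
some $q$.

If $L'$ is a model of $E'$ over $C'$, where $C\subseteq C'$,
$E\subseteq E'$ and $E\ind_CC'$, then $L'\cap E$ is a model of $E$ over
$C$. Indeed, extend $x$ to a transcendence basis $(x,y)$ of $E'$ over
$C'$. The field $C'(x,y)^s$ is separable over $C(x)$, and so meets $E$ in
$C(x)^s$. Now use the above criterion.
\end{para}

\begin{para}\label{weights}{\bf Weights}.
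A {\em weight} is a homomorphism $\chi:G\to\Z$; if $p=0$ we only allow
$\chi=0$. The maps $g\circ\Frob^{-\chi(g)}$ define a second action of $G$
on any $G$-field, the {\em $\chi$-twisted} action. We say that $E/C$
{\em has weight $\chi$} if some model of $E$ over $C$ is invariant under
the $\chi$-twisted action. Let $\cW_\chi$ be the class of these
extensions. If $p=0$, every extension has weight $0$.

\smallskip\noindent
{\bf Lemma}.
\begin{enumerate}
\item $\cW_\chi$ is closed under base change, and every
$\cW_\chi$-internal extension has weight $\chi$.
\item An extension of transcendence degree $1$ has a weight.
\item Extensions of $C$ of pairwise distinct weights are independent over
$C$.
\end{enumerate}

\prf (1) For base change and composita use the models $(LC')^s$ and
$(L_1L_2)^s$. For subextensions and descent use \ref{models}.

We may now assume $p>0$.

(2) If $L=C(x)^s$ with $x$ a single element, the fields between $L^q$ and
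$L^{1/q}$ are of the form $\Frob^j(L)$. So $g(L)=\Frob^{\chi(g)}(L)$ for
a unique integer $\chi(g)$, and $\chi$ is a homomorphism.

(3) We first check that an extension $E\neq C$ has at most one weight.
Let $L$, $L'$ be models witnessing weights $\chi$, $\chi'$, with
$L^q\subseteq L'\subseteq L^{1/q}$. Applying $g\circ\Frob^{-\chi'(g)}$
gives $\Frob^{\chi(g)-\chi'(g)}(L^q)\subseteq L^{1/q}$. As $L$ is not
perfect, the homomorphism $\chi-\chi'$ is bounded below, hence zero.

If $E/C$ and $F/C$ have distinct weights, then $\Cb(F/E)$ has both
weights over $C$, by (1) and \ref{transfer}. So $E\ind_CF$. The general
case follows by base change and transitivity.
\end{para}

\begin{para}\label{dec}{\bf Lemma}.
Let $\chi_1,\ldots,\chi_m$ be distinct weights, and let
$\cK_i\subseteq\cW_{\chi_i}$ be classes as in \ref{int}. If $E/C$ is
$(\bigcup\cK_i)$-internal, then $E=\acl(E_1\cdots E_m)$, where $E_i/C$ is
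$\cK_i$-internal and the $E_i$ are independent over $C$.

\prf Choose $C'\ind_CE$ and $\cK_i$-internal extensions $D_i/C'$ with
$E\subseteq D=\acl(D_1\cdots D_m)$. By \ref{transfer}, $E_i=\Cb(D_i/E)$
is $\cK_i$-internal over $C$. The $E_i$ are independent by
\ref{weights}. Let $E'=\acl(EC')$ and $C''=\acl(C'E_1\cdots E_m)$. Then
$D_i\ind_{C''}E'$ for each $i$, and the $D_i$ are independent over $E'$
by \ref{weights}(3). Thus
$$\td(D/E')=\sum_i\td(D_i/E')=\sum_i\td(D_i/C'')\geq\td(D/C'').$$
Hence $E'=C''$, and $E\ind_CC'$ gives $E=\acl(E_1\cdots E_m)$.
\end{para}

\begin{para}\label{split}{\bf Definition}.
An extension is {\em split} if it is internal to the union of all the
$\cW_\psi$. It {\em avoids} $\chi$ if it is internal to the union of the
$\cW_\psi$ with $\psi\neq\chi$. By \ref{weights} and \ref{dec}, a split
extension is generated by one of weight $\chi$ and one avoiding $\chi$,
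and two such extensions are always independent.

Let $\cF_\chi\subseteq\cW_\chi$ be the class of extensions $\acl(Cc)/C$,
with $c$ a finite tuple fixed by the $\chi$-twisted action. An extension
is {\em isotrivial} if it is internal to the union of the $\cF_\chi$.
\end{para}

\section{Minimal extensions and purity}

In this section and the next one, $p>0$. We show here that extensions
internal to minimal extensions of transcendence degree $d>1$ are
one-based.

\begin{para}{\bf Definition}.
An extension $P/C$ is {\em minimal} if $P\neq C$ and the following holds
for every subgroup $G_0$ of finite index: in any $G_0$-field containing
$P$, every $G_0$-subfield $C'\supseteq C$ satisfies $P\subseteq C'$ or
$P\ind_CC'$.

Let $\cM_d$ consist of the trivial extensions and of the minimal
extensions of transcendence degree $d$. This class is closed under base
change, and its members remain in $\cM_d$ when $G$ is shrunk.
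\end{para}

\begin{para}\label{semimin}{\bf Lemma}.
Let $F/C$ be an extension with $F\neq C$. After shrinking $G$, there is a
$G$-field $B$ with $C\subseteq B\subsetneq F$ such that $F/B$ either has
a weight, or is $\cM_d$-internal for some $d>1$.

\prf This is the usual semi-minimal analysis. It suffices to show that
for every $G$-field $B$ with $C\subseteq B\subsetneq F$, after shrinking
$G$, some non-trivial subextension of $F/B$ is of one of the two kinds.
Iterating, one reaches $F$.

Shrink $G$ and choose a $G$-field $D\supseteq B$ so that $\td(F/D)$ is
less than $\td(F/B)$, and is as large as possible among all such choices.
We may assume $D=\Cb(F/D)$; then $0<\td(D/B)<\infty$. Shrink $G$ again
and choose $D'\supseteq B$ so that $d=\td(D/D')$ is positive and as small
as possible. Then $P=\acl(DD')$ is minimal over $D'$. We may assume
$P\ind_DF$.

We have $F\ind_BD'$. Otherwise the choice of $D$ gives
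$\td(F/D')\leq\td(F/D)=\td(F/P)$, so that $D=\Cb(F/P)\subseteq D'$, which
is false. By \ref{transfer}, $\Cb(P/F)$ is $\cM_d$-internal over $B$. If
$d=1$ it has a weight, by \ref{weights} and \ref{transfer}. It is
different from $B$ because $D\subseteq P$.
\end{para}

\begin{para}\label{div}{\bf Lemma}.
If $E/C$ is $\cM_d$-internal, then some independent base change of $E/C$
is generated by independent minimal extensions of transcendence degree
$d$. In particular, $d$ divides $\td(E/C)$.

\prf Let $P_1/C',\ldots,P_r/C'$ witness internality. Let $J$ be maximal
such that $E$ is independent from $(P_j)_{j\in J}$ over $C'$, and let
$C''=\acl(C',P_j\mid j\in J)$. By minimality,
$P_j\subseteq\acl(EC'')$ for $j\notin J$. So the fields $\acl(P_jC'')$
generate $\acl(EC'')$. By minimality again, so does any maximal subfamily
which is independent over $C''$.
\end{para}

\begin{para}\label{purity}{\bf Purity}.
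We use Gabber's purity theorem \cite[Tag 0EA4]{St} in the following form.
Let $\pi:V\to V'$ be a generically \'etale morphism of irreducible
varieties over an algebraically closed field, with $V$ normal and $V'$
smooth. Then every irreducible component of the set where $\pi$ is not
\'etale has codimension $1$ in $V$. It is not assumed that $\pi$ is
quasi-finite.

Call a $C$-algebra {\em admissible} if it is a domain, and is the perfect
closure of an ind-\'etale algebra over a polynomial ring
$C[z_1,\ldots,z_n]$. If $C\subseteq F\subseteq N_1,\ldots,N_r$ are
algebraically closed fields of finite transcendence degree over $C$, then
$N_1\otimes_F\cdots\otimes_FN_r$ is admissible. Indeed, let $y$ be a
transcendence basis of $F$ over $C$, and $t_i$ one of $N_i$ over $F$. Our
ring is the perfect closure of the tensor product of the $C(y,t_i)^s$
over $C(y)^s$, which is ind-\'etale over $C[y,t_1,\ldots,t_r]$.
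\end{para}

\begin{para}\label{divisor}{\bf Lemma}.
Let $S\subseteq R$ be admissible $C$-algebras of the same transcendence
degree $n$. Let $G$ act on $R$, preserving $C$ and $S$. Let $\fq$ be a
$G$-invariant prime of $R$ whose residue field is transcendental over
that of $\fq\cap S$. Then there is a prime $\fr$ of $R$ with finite
$G$-orbit such that $\td(\Frac(R/\fr)/C)=n-1$.

\prf Call a prime $\fr$ of $R$ {\em ramified} if the map of strict
henselisations $S_{\fr\cap S}^{sh}\to R_\fr^{sh}$ is not an isomorphism.
The set of ramified primes is $G$-invariant and contains $\fq$. We
compare it with the non-\'etale locus of a morphism of varieties.

Write $R$ and $S$ as the perfect closures of ind-\'etale algebras $R_0$
over $C[z]$ and $S_0$ over $C[u]$. Replacing $S_0$ and $u$ by $S_0^q$ and
$u^q$, we may assume that $u$ lies in a subring $A$ of $R_0$ which is
\'etale over $C[z]$. Then $R_0$ is ind-\'etale over $A$. Let
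$A'=A\cap C(u)^s$. This ring is normal, and it contains $A^q$ for some
$q$. So it is of finite type over $C$, and has the same perfect closure
as $A$. The morphism $\pi:\Spec A'\to\Spec C[u]$ is generically \'etale.
Let $Z$ be the closed set where it is not \'etale.

\step{Claim} A prime $\fr$ of $R$ is ramified if and only if it lies
above $Z$.

Let $H'$ and $H$ be the strict henselisations of $A'$ and $C[u]$ at the
primes below $\fr$. They are normal domains, with perfect closures
$R_\fr^{sh}$ and $S^{sh}_{\fr\cap S}$. The morphism $\pi$ is \'etale at
$\fr\cap A'$ if and only if $H\to H'$ is an isomorphism, and in that case
$\fr$ is not ramified. Conversely, if $\fr$ is not ramified, then $H'$
lies between $H$ and its perfect closure. But $\Frac(H')$ is separable
algebraic over $C(u)$. So $\Frac(H')=\Frac(H)$, and $H'=H$ by normality.
This proves the claim.

\smallskip
The space $\Spec R_\fq^{sh}$ is homeomorphic to the spectrum of a strict
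henselisation of $A'$, and maps onto $\Spec R_\fq$. Hence $\Spec R_\fq$
is Noetherian. By the claim, the ramified primes form a closed subset of
it, which is non-empty. The group $G$ permutes the finitely many generic
points of this subset; let $\fr$ be one of them. As $R_0$ is flat over
$A$, going-down holds for $A'\subseteq R$, and so $\fr\cap A'$ is a
generic point of $Z$. By \ref{purity} its residue field has transcendence
degree $n-1$. The residue field of $\fr$ is algebraic over it.
\end{para}

\begin{para}\label{onebased}{\bf Theorem}.
Let $E/C$ be $\cM_d$-internal, with $d>1$. Then $E\ind_{E\cap F}F$ for
every $G$-field $F$ containing $C$.

\prf Replacing $F$ by $\Cb(E/F)$, we must show that $F\subseteq E$.
Suppose not. By \ref{transfer}, $N=\acl(EF)$ is $\cM_d$-internal over
$C$. By \ref{div} and \ref{sett}(2), after a base change independent from
$N$ we may assume that $E$ is generated by minimal extensions of $C$.

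Let $R=N\otimes_F\cdots\otimes_FN$ with the diagonal action of $G$. By
\ref{sett}(1), if there are enough factors then $R$ is algebraic over the
field generated by the copies of $E$. Among the copies of the minimal
extensions generating $E$, choose a maximal $C$-independent family
$Q_1,\ldots,Q_s$. Let $S=Q_1\otimes_C\cdots\otimes_CQ_s\subseteq R$. By
minimality, $R$ is algebraic over $\Frac(S)$. Both rings are admissible.

Let $\fq$ be the kernel of the multiplication map $R\to N$. It is
$G$-invariant. The image of $S$ is contained in $E$, and $N$ is
transcendental over $E$. So \ref{divisor} gives a prime $\fr$, and we
shrink $G$ so that it fixes $\fr$. Extend the actions on $R$ and $R/\fr$
to the algebraic closures of their fraction fields. Each of these two
$G$-fields is generated by $C$-isomorphic copies of $N$, and is therefore
$\cM_d$-internal over $C$. Their transcendence degrees differ by $1$,
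which contradicts \ref{div}.
\end{para}

\section{Canonical bases are split}

We start with a statement about pure fields.

\begin{para}\label{conn}{\bf Proposition}.
Let $A,B\subseteq N$ be algebraically closed fields, let $C=A\cap B$, and
assume $n=\td(N/C)<\infty$. If $L_A$ is a model of $N$ over $A$ and $L_B$
a model of $N$ over $B$, then $L_A\cap L_B$ is a model of $N$ over $C$.

In particular, if these are $G$-fields and $N/A$, $N/B$ have weight
$\chi$, then $N/C$ has weight $\chi$.

\prf We may assume $n>0$. Let $L=L_A\cap L_B$, and let $L_0=C(x)^s$ be a
model of $N$ over $C$. Clearly $L$ contains $L_0^q$ for some $q$. We must
show that $L\subseteq L_0^{1/q}$ for some $q$. Write $L_A=A(a)^s$ and
$L_B=B(b)^s$, with $a$, $b$ transcendence bases.

\step{Step 1} An infinitesimal walk.

Let $k=2n+2$. Let $w=(w_1,\ldots,w_k)$, where $w_i$ is a tuple of new
indeterminates, of the length of $a$ for odd $i$ and of the length of $b$
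for even $i$. Let $v$ be the valuation on $N(w)$ given by the order of
vanishing at $w=0$, and extend it to $N(w)^{alg}$. Let $(O,\fm)$ be the
valuation ring of the completion of $N(w)^{alg}$.

We define $C$-embeddings $\iota_i:N\to O$, congruent to the identity
modulo $\fm$, starting with $\iota_0={\rm id}$. Let $i$ be odd. The
Taylor expansion $f\mapsto\sum_\alpha D_\alpha(f)W^\alpha$ is the unique
$A$-algebra map $L_A\to N[[W]]$ which sends $a$ to $a+W$ and has
$D_0(f)=f$. Put
$$\iota_i(f)=\sum_\alpha\iota_{i-1}(D_\alpha(f))\,w_i^\alpha
\qquad(f\in L_A),$$
and extend $\iota_i$ to $N$ by taking $p$-th roots. For even $i$ use
$B$, $b$, $L_B$ instead.

For odd $i$, $\iota_i$ agrees with $\iota_{i-1}$ on $A$ and
$\iota_i(a)=\iota_{i-1}(a)+w_i$; similarly for even $i$. So
$\iota_i(N)\subseteq N(w_1,\ldots,w_i)^{alg}$, and the $\iota_i$ form a
walk. By \ref{walk}, the coordinates of $z=\iota_k(x)-x$ are
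algebraically independent over $N$. They lie in $\fm$. Also
$$v(\iota_k(f)-f)\geq1\quad\hbox{for all }f\in L.\eqno(*)$$

\step{Step 2} The map $e:N[[Z_1,\ldots,Z_n]]\to O$ sending $Z$ to $z$ is
injective.

For a field $N\subseteq K\subseteq\Frac(O)$, let $\delta(K)$ be the
rational rank of its value group plus the transcendence degree of its
residue field over $N$. In an extension of valued fields, $\delta$ grows
at most by the transcendence degree. Since
$\delta(N(w)^{alg})=\td(N(w)/N)$, it follows that $\delta(N(z))=n$.

The image $H$ of $e$ is a Noetherian local domain with residue field $N$,
dominated by $O$. Abhyankar's inequality \cite[Theorem 1]{A} states that
$\delta(\Frac(H))\leq\dim H$. So $\dim H\geq n$, and $e$ is injective.

\step{Step 3} Conclusion.

The ideals $I_r=\{\Phi\mid v(e(\Phi))\geq r\}$ of $N[[Z]]$ decrease, and
their intersection is $0$ by Step 2. By Chevalley's lemma
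\cite[VIII, Theorem 13]{ZS}, $I_r\subseteq(Z)^2$ for some $r>1$.

Let $f\in L$, and let $q\geq1$ be least such that $h=f^q\in L_0$. Suppose
$q\geq r$. Then $h\notin L_0^p$. As $x$ is a $p$-basis of $L_0$, the
Taylor expansion $\Phi\in N[[Z]]$ of $h$ with respect to $x$ has a
non-zero linear term. By Hensel's lemma $e(\Phi)=\iota_k(h)$, because the
two sides define $C$-embeddings $L_0\to O$ which agree on $x$ and modulo
$\fm$. By $(*)$, $v(e(\Phi-h))\geq q\geq r$. So $\Phi-h\in(Z)^2$, a
contradiction. Hence $q<r$, a bound which does not depend on $f$.
\end{para}

\begin{para}\label{splitthm}{\bf Theorem}.
Let $E$ and $F$ be extensions of $C=E\cap F$. After shrinking $G$,
$\Cb(F/E)$ is split over $C$.

\prf We use induction on $\td(E/C)+\td(F/C)$. By \ref{sett}(4) we may
assume that $(E,F)$ is reduced and $F\neq C$. By \ref{semimin}, after
shrinking $G$ there is $C\subseteq B_0\subsetneq F$ with $F/B_0$
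$\cK$-internal, where $\cK=\cM_d$ with $d>1$, or $\cK=\cW_\chi$. Let
$A=\Cb(B_0/E)$ and $B=\Cb(A/F)$. By induction, after shrinking $G$, $A/C$
is split. Then \ref{transfer} shows that $B/C$ is split, and that $E/A$
and $F/B$ are $\cK$-internal. Let $X_0,\ldots,X_k$ be a chain for
$(E,F)$, with embeddings $\iota_i$.

\step{Case 1} $\cK=\cM_d$ with $d>1$.

Apply \ref{onebased} to $E/A$ and $\acl(FA)$. Since $E=\Cb(F/E)$, we get
$E\subseteq\acl(FA)$. In the same way $F\subseteq\acl(EB)$. Let $T^*$ be
the $G$-field generated by all the $\iota_i(A)$ and $\iota_i(B)$; it is
split over $C$. We have $X_i\subseteq\acl(X_{i-1}T^*)$ for each $i$, and
so $X_k\subseteq\acl(ET^*)$, which is split over $E$. As $X_k\ind_CE$,
descent shows that $X_k/C$ is split. Hence so is $E/C$.

\step{Case 2} $\cK=\cW_\chi$.

\step{Step 1} We may assume that $A/C$ and $B/C$ avoid $\chi$.

Write $A=\acl(A_1A_2)$ and $B=\acl(B_1B_2)$, where $A_1,B_1$ have weight
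$\chi$ over $C$ and $A_2,B_2$ avoid $\chi$. Let
$$C'=\acl(A_2B_2),\qquad D=\Cb(\acl(FA)/\acl(EB)).$$
Note that $D$ contains $A$ and $B$. The field $\acl(EB)$ has weight
$\chi$ over $\acl(A_1C')$, and hence so does $D$. The field $\acl(FA)$
has weight $\chi$ over $\acl(B_1C')$, and by \ref{transfer} so does $D$.
Now $A_1B_1\ind_CC'$ and $A_1\cap B_1=C$, so that
$\acl(A_1C')\cap\acl(B_1C')=C'$ by \ref{sett}(2). By \ref{conn}, $D/C'$
has weight $\chi$.

Since $E\ind_DF$, \ref{sett}(3) gives $\Cb(D/E)=E$. Let $A'=\Cb(C'/E)$
and $B'=\Cb(A'/F)$. By \ref{transfer}, $A'/C$ and $B'/C$ avoid $\chi$,
while $E/A'$ and $F/B'$ have weight $\chi$. Replace $A,B$ by $A',B'$.

\step{Step 2} If $T=\acl(AB)$, the pair $(\acl(ET),\acl(FT))$ is reduced.

Let now $D=\Cb(\acl(FT)/\acl(ET))$; again $\Cb(D/E)=E$. The extension
$D/A$ is split, so $D=\acl(D_1D_2)$ with $D_1/A$ of weight $\chi$ and
$D_2/A$ avoiding $\chi$. By \ref{split}, $ED_1\ind_ATD_2$. As
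$D\subseteq\acl(ET)$, this gives $D_1\subseteq E$ and $D_2\subseteq T$,
and then $E\ind_{D_1}D$. So $E=D_1$ and $D=\acl(ET)$. The other equality
follows by symmetry.

\step{Step 3} Conclusion.

Let $T^*$ be the $G$-field generated by all the $\iota_i(T)$. Over
$\iota_i(T)$, the field $T^*$ avoids $\chi$ and $\iota_i(\acl(EF))$ has
weight $\chi$, so they are independent. By Step 2 and \ref{sett}(2),
$$\acl(X_iT^*)=\Cb(\acl(X_{i-1}T^*)/\acl(X_iT^*))\qquad(1\leq i\leq k).$$
Now $\acl(X_0T^*)$ is split over $T$. By \ref{transfer} and induction on
$i$, so is each $\acl(X_iT^*)$. Since $X_k\ind_CT$, descent shows that
$X_k/C$ is split, and hence so is $E/C$.
\end{para}

\section{Fields with automorphisms have the CBP}

The characteristic is again arbitrary.

\begin{para}\label{jets}{\bf Invariant coordinates}.
Let $E/C$ be an extension with a $G$-invariant model $L=C(x)^s$, where
$x=(x_1,\ldots,x_n)$ is a transcendence basis. Let $U\supseteq E$ be a
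$G$-field. Let $\cO_L$ be the completion of $U\otimes_CL$ at the kernel
of the multiplication map to $U$, and $\fm_L$ its maximal ideal. We write
$f'$ for $1\otimes f$. Then $\cO_L=U[[x'-x]]$, and $G$ acts diagonally on
this ring. We say that $U$ {\em trivialises} $L$ if $\cO_L=U[[\xi]]$ for
some $n$-tuple $\xi$ of $G$-invariant elements of $\fm_L$. Any $G$-field
containing $U$ then trivialises $L$ too.

Such a $U$ exists. Put
$\xi_j=\sum_{|\alpha|\geq1}u_{j\alpha}(x'-x)^\alpha$, with indeterminates
$u_{j\alpha}$. Each $g\in G$ sends $x'-x$ to another system of formal
coordinates over $E$. The condition $g(\xi)=\xi$ therefore prescribes
$g(u)$ as an invertible $E$-linear transform of $u$, which is triangular
with respect to $|\alpha|$. This defines an action on $E(u)$, and we take
$U=E(u)^{alg}$.
\end{para}

The first assertion of the next lemma is the argument of Pillay and
Ziegler \cite{PZ}. The second allows us to repeat it along a chain.

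\begin{para}\label{cont}{\bf Lemma}.
Let $E,F$ be extensions of $C$ with $F=\Cb(E/F)$. Assume that
$U\supseteq E$ trivialises a $G$-invariant model $L$ of $E$ over $C$, and
let $U'=\acl(UF)$. Then:
\begin{enumerate}
\item $F\subseteq\acl(Uc)$ for some finite $G$-invariant tuple $c$ in
$U'$;
\item $U'$ trivialises some $G$-invariant model of $F$ over $C$.
\end{enumerate}

\prf Write $L=C(x)^s$. Let $V$ be the locus of $x$ over $F$, let $M_0$ be
generated over $C$ by the field of definition of $V$, and let $M=M_0^s$.
As $F=\Cb(E/F)$, $M$ is a model of $F$ over $C$. The field $N=M(x)^s$ is
a regular extension of $M$, since $M_0(x)/M_0$ is regular. So $M$ is the
least separably closed field between $C$ and $F$ over which the kernel of
$F\otimes_CL\to FL$ is defined. Hence $M$ and $N=(ML)^s$ are
$G$-invariant.

Form $\cO_L$, $\cO_M$, $\cO_N$ over $U'$. Let $\xi$ be invariant
coordinates of $\cO_L$, defined over $U$. Choose in $x$ a separating
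transcendence basis $t$ of $N$ over $M$. Then $\cO_N=\cO_M[[t'-t]]$, and
the map
$$\rho:\cO_L\to\cO_N/\fm_M\cO_N=U'[[t'-t]]$$
is onto. So some subtuple $\eta$ of $\xi$ is mapped to a system of
coordinates, and $\cO_N=\cO_M[[\eta]]$. In this ring write
$$\xi_j=\sum_\beta c_{j\beta}\,\eta^\beta,\qquad c_{j\beta}\in\cO_M.$$
By uniqueness, the $c_{j\beta}$ are $G$-invariant, and so are their
constant terms $e_{j\beta}\in U'$. We have
$\rho(\xi_j)=\sum_\beta e_{j\beta}\eta^\beta$.

(1) The ring $U'\otimes_MN$ is a domain, algebraic over $U'[t']$, and so
it embeds in $U'[[t'-t]]$. Thus the ideal $I$ of $V$ over $U'$ consists
of the polynomials vanishing at $\rho(x')$. The coordinates of $x'$ are
power series in $\xi$ over $U$, so those of $\rho(x')$ are power series
in $\eta$ over the field $U(e)$ generated by the $e_{j\beta}$. Hence $I$
is defined over $U(e)$, and $M_0\subseteq U(e)$. As $M_0$ is finitely
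generated over $C$, finitely many $e_{j\beta}$ suffice.

(2) By Nakayama's lemma it is enough to show that the invariant elements
$c_{j\beta}-e_{j\beta}$ generate $\fm_M$. If they do not, there is a
surjective $U'$-algebra map $\theta:\cO_M\to U'[\varepsilon]$,
$\varepsilon^2=0$, with $\theta(c_{j\beta})=e_{j\beta}$ for all
$j,\beta$. For $m\in M$ we have $\theta(m')=m+\partial(m)\varepsilon$,
where $\partial:M\to U'$ is a non-zero $C$-derivation.

Extend $\theta$ coefficientwise to a map
$\cO_M[[\eta]]\to U'[\varepsilon][[\eta]]$. It agrees with $\rho$ on
$\xi$, hence on $\cO_L$. Let $P\in M[X]$ vanish at $x$, and let
$P^\partial$ be obtained by applying $\partial$ to its coefficients.
Applying $\theta$ to the relation $P(x)'=0$ gives
$P(\rho(x'))+\varepsilon P^\partial(\rho(x'))=0$. So $P^\partial\in I$.

Choose a set of monomials which is a basis of $U'[X]/I$. Take for $P$ the
difference between any other monomial and its expression in this basis.
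Then $P^\partial$ involves only basis monomials, so $P^\partial=0$. The
coefficients of these polynomials $P$ generate $M_0$ over $C$. Thus
$\partial$ vanishes on $M_0$, and hence on $M$, a contradiction.
\end{para}

\begin{para}\label{main}{\bf Theorem}.
Let $E$ and $F$ be $G$-subfields of a $G$-field, one of which has finite
transcendence degree over $C=E\cap F$. After shrinking $G$, $\Cb(F/E)$ is
isotrivial over $C$.

\prf By \ref{sett} we may assume that $(E,F)$ is a reduced pair of
extensions of $C$. After shrinking $G$, both are split: by \ref{splitthm}
if $p>0$, and trivially if $p=0$. By \ref{dec},
$E=\acl(E_1\cdots E_m)$ and $F=\acl(F_1\cdots F_m)$, where $E_j,F_j$ have
weight $\chi_j$ over $C$ and the $\chi_j$ are distinct. The fields
$\acl(E_jF_j)$ are independent over $C$. Hence $E$ and $F$ are
independent over the compositum of the $\Cb(F_j/E_j)$, and it follows
that $\Cb(F_j/E_j)=E_j$. By symmetry each pair $(E_j,F_j)$ is reduced,
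and its intersection is $C$. So we may assume $m=1$. Passing to the
$\chi_1$-twisted action, we may also assume $\chi_1=0$.

Let $X_0,\ldots,X_k$ be a chain for $(E,F)$. By \ref{jets} there is a
$G$-field $U_0\supseteq E$ which trivialises an invariant model of $E$,
and we take it independent from $X_0\cdots X_k$ over $E$. Put
$U_i=\acl(U_{i-1}X_i)$. By \ref{cont} and induction on $i$, $U_i$
trivialises an invariant model of $X_i$, and $U_i=\acl(U_0c_i)$ for some
finite invariant tuple $c_i$. Thus $X_k\subseteq\acl(U_0c_k)$. From
$X_k\ind_CE$ we get $X_k\ind_CU_0$. So $X_k/C$ is isotrivial, and hence
so is $E/C$.
\end{para}

\begin{para}\label{mainproof}{\bf Proof of Theorem \ref{main}$'$}.
Choose a free group $G$ mapping onto $\Gamma$, and extend its action to
$\acl(EF)$. By \ref{main} and \ref{dec}, after shrinking $G$ we have
$E=\acl(E_1\cdots E_m)$, where the $E_i\neq C$ are independent over $C$
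and $E_i/C$ is $\cF_{\chi_i}$-internal. Let $\Gamma_0$ be the image of
$G$. We treat each $E_i$ separately, call it $E$, and use the
$\chi_i$-twisted action. So $E\subseteq\acl(Uc)$, where $U\ind_CE$ and
$c$ is a finite invariant tuple.

Recall that the field of invariants is linearly disjoint from any
$G$-stable subfield $H$ over the invariants of $H$: apply $G$ to a
shortest linear relation. Taking $H=UE$, we may assume that $c$ lies in
$UE=\Frac(U\otimes_CE)$.

There is a least field $K$ between $C$ and $E$ such that $c$ lies in
$UK$. Indeed, a coordinate $\gamma$ of $c$ lies in $UK$ if and only if
the $E$-subspace $\{(P,Q)\mid P=\gamma Q\}$ of $U^2\otimes_CE$ is defined
over $K$. This least $K$ is finitely generated over $C$ and $G$-stable.
From $E\subseteq\acl(UK)$ and $U\ind_CE$ we get $E=K^{alg}$. We put
$K_i=K$. If $p>0$ then $K$ is not perfect, so $\chi_i$ vanishes on the
kernel of $G\to\Gamma_0$ and is defined on $\Gamma_0$.

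(a) Take $U$-independent copies $(K^j,c^j)$, $j\geq0$, of $(K,c)$ over
$U$. The $K^j$ are linearly disjoint over $C$. By \ref{sett}(1), for some
$n$ the field $U_1=\Cb(\acl(Kc)/U)$ lies in
$\acl(K^1c^1\cdots K^nc^n)$. As $K^0\subseteq\acl(U_1c^0)$, the field
$K^0$ is algebraic over $K^1\cdots K^n(c^0,\ldots,c^n)$. By linear
disjointness, applied to $H=K^0K^1\cdots K^n$, the $c^j$ can be replaced
by invariants of $H$.

(b) Let $K=C(x)$, and let $Y$ be the locus of $(x,c)$ over $U$. The locus
$Y'$ of $(g_i(x),c)$ over $U$ is conjugate to $Y$, so it has the same
degree. The tuples $x$, $g_i(x)$ and $c$ are equi-algebraic over $U$.
Therefore $(x,g_i(x),c)$ is a generic point of a component of
$$\{(u,u',w)\mid(u,w)\in Y,\ (u',w)\in Y'\}.$$
By B\'ezout's inequality this component has degree at most $(\deg Y)^2$.
So does the closure of its projection, which is the locus of
$(x,g_i(x))$ over $U$. As $U\ind_CE$, this is also the locus over $C$.
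\end{para}

\section{Applications to difference fields and algebraic dynamics}

\begin{para}{\bf Several generic automorphisms}.
Let $G$ be free of finite rank $n$. The existentially closed fields with
an action of $G$ form an elementary class, and their theories are simple.
The model-theoretic algebraic closure of a set is the $G$-field which it
generates, and forking independence of $G$-fields is algebraic
independence. See \cite{CH} for $n=1$, and \cite{H}, \cite{BK} in general.
Let $\cU$ be a sufficiently saturated field in this class.

A type $tp(a/C)$ over a $G$-field is {\em finite-dimensional} if the
$G$-field generated by $Ca$ has finite transcendence degree over $C$. For
$G_0$ of finite index in $G$ and a homomorphism $\chi:G_0\to\Z$, the set
$$\Fix(G_0,\chi)=\{x\in\cU\mid g(x)=\Frob^{\chi(g)}(x)
\hbox{ for all }g\in G_0\}$$
is a definable field, of SU-rank at most $[G:G_0]$. We call these the
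{\em fixed fields}.
\end{para}

\begin{para}\label{acfa}{\bf Theorem}.
\begin{enumerate}
\item Let $E,F$ be small $G$-subfields of $\cU$, with $F$ of finite
transcendence degree over $C=E\cap F$. Then $tp(\Cb(F/E)/C)$ is almost
internal to finitely many fixed fields. In particular it is almost
internal to the family of types of SU-rank $1$.
\item A finite-dimensional type of SU-rank $1$ is one-based, or is
non-orthogonal to a fixed field.
\end{enumerate}

\prf (1) Let $E'=\Cb(F/E)$. The compositum of $C$-independent
realisations of $tp(E'/C)$ is the fraction field of their tensor product.
So the first assertion follows from part (a) of Theorem \ref{main}$'$.

The second is a standard property of an infinite definable field $k$ of
finite SU-rank. Fix a type of SU-rank $1$ in $k$, and work over its base.
Choose $r$ maximal such that there are $a_1,\ldots,a_r\in k$ and
realisations $y_1,\ldots,y_r$ of this type, independent from each other
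and from $a$, which are algebraic over $a$ and $\sum a_iy_i$. Given
$x\in k$, take $y$ independent from $x$ over $a$, and a further
independent realisation $y_0$. By maximality, $y_0$ is not algebraic over
$a$, $x$ and $xy_0+\sum a_iy_i$. So $(y_0,y)$ has a conjugate $(y_0',y')$
over these parameters with $y_0'\neq y_0$. Then
$x=\sum a_i(y_i'-y_i)/(y_0-y_0')$, and $k$ is internal to our type.

(2) If the type is not one-based, there are $E$ and $F$ containing its
base, with $F$ generated over that base by finitely many realisations,
such that $E'=\Cb(F/E)$ is different from $C=E\cap F$. By \ref{sett}(1),
$E'$ is algebraic over $C$ and a finite tuple $b$ of realisations. By
(1), it is algebraic over $Uc$, where $c$ is a finite tuple from fixed
fields and $U\supseteq C$ can be taken independent from $b$ over $C$. So
$b$ and $c$ fork over $U$. By transitivity, some $b_i$ forks with some
$c_j$ over a set containing $U$. This gives the non-orthogonality.
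\end{para}

The next result is in the spirit of the theorem of Pink and Roessler
\cite{PR} on subvarieties of a semiabelian variety which are invariant
under one isogeny. Here the group and the family of isogenies are
arbitrary.

\begin{para}\label{groups}{\bf Corollary}.
Let $H$ be a connected algebraic group over an algebraically closed field
$C$, and let $Z\subseteq H$ be an irreducible closed subvariety with
finite stabiliser $\{h\mid Zh=Z\}$. Let $(\phi_s)_{s\in I}$ be isogenies
of $H$ to itself with $\phi_s(Z)=Zh_s$, where $h_s\in H(C)$. Let the free
group $G$ on $I$ act on $P=C(Z)^{alg}$ through extensions of the maps
$z\mapsto\phi_s(z)h_s^{-1}$. Then, after shrinking $G$, $P/C$ is
isotrivial. Hence $P$ has the structure described in Theorem
\ref{main}$'$.

\prf Let $z$ be the generic point of $Z$, let $y$ be generic in $H$ over
$P$, and let $x=zy$. Extend the action to $\acl(Py)$ so that
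$s(y)=h_s\phi_s(y)$. Then $s(x)=\phi_s(x)$, so $E=\acl(Cy)$ and
$F=\acl(Cx)$ are $G$-fields. The locus of $x$ over $E$ is $Zy$, and as
the stabiliser is finite, $E=\Cb(F/E)$. By \ref{main} and base change,
after shrinking $G$, $\acl(EF)=\acl(PF)$ is isotrivial over $F$. Since
$P\ind_CF$, descent applies. The last assertion follows as in
\ref{mainproof}.
\end{para}

We end with descent. The following statement extends the descent results
of \cite{C} to any family of maps, at the level of finite
correspondences. One should think of $E_i$ as the algebraic closure of
the function field of a variety $V_i$ over $K_i$ with a family of
dominant self-maps, where $V_1$ dominates $V_2$ equivariantly. The
conclusion gives a quotient of $V_2$ defined over $K_1\cap K_2$, with
isotrivial fibres.

\begin{para}{\bf Corollary}.
Let $K_1,K_2$ be $G$-fields on which $G$ acts trivially, with $K_2$ of
finite transcendence degree over $k=K_1\cap K_2$. Let $E_i/K_i$ be
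extensions such that $E_i\ind_{K_i}K_1K_2$ for $i=1,2$, and
$E_2\subseteq\acl(E_1K_2)$. After shrinking $G$, there is a $G$-field $D$
with $k\subseteq D\subseteq E_2$ and $D\ind_kK_2$ such that $E_2/D$ is
$\cF_0$-internal.

\prf We follow the argument in section 2 of \cite{C}. Let
$C=E_1\cap E_2$ and $E'=\Cb(E_1/E_2)$. Then $\Cb(C/\acl(K_1K_2))$ lies in
both $K_i$, so $C\ind_kK_2$. Also $E_2=\acl(E'K_2)$. By \ref{main} and
\ref{dec}, after shrinking $G$ we can write $E'=\acl(D_0D)$, where
$D_0/C$ is $\cF_0$-internal and $D/C$ avoids $0$. As $\acl(CK_2)/C$ has
weight $0$, we get $D\ind_CK_2$, and so $D\ind_kK_2$. Finally
$E_2=\acl(DD_0K_2)$ is $\cF_0$-internal over $D$.
\end{para}

\begin{para}{\bf Concluding remarks}.
(1) One cannot avoid passing to a subgroup of finite index. The field
defined by $\sigma^2(x)=x^p$ has SU-rank $1$ \cite{CHP}, and the weight
$\sigma^2\mapsto1$ does not extend to the group generated by $\sigma$.

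(2) For one automorphism, a tower of extensions internal to the fixed
field has an invariant model, and this is how separability is obtained in
section 3 of \cite{C}. For general groups this fails. Let $g_n$ act on
$C(x,y)^{alg}$, fixing $C(x)^{alg}$ and sending $y$ to $y+x^{1/p^n}$.
Both steps of the tower $C\subset C(x)^{alg}\subset C(x,y)^{alg}$ are
$\cF_0$-internal, but no subgroup of finite index of the group generated
by the $g_n$ preserves a model. Proposition \ref{conn} is what excludes
such towers from canonical bases.

(3) Finite transcendence degree is essential to the proof of
\ref{divisor}, since otherwise the ramified divisors need not have finite
orbits. We obtain no information on types of finite SU-rank which are not
finite-dimensional, and do not know whether they satisfy the dichotomy
when $n\geq2$.
\end{para}

\begin{thebibliography}{CHY}

\bibitem[A]{A} S. Abhyankar, On the valuations centered in a local
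domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem[BER]{BER} M.S. Baouendi, P. Ebenfelt, L.P. Rothschild,
Algebraicity of holomorphic mappings between real algebraic sets in
${\mathbb C}^n$, Acta Math. 177 (1996), 225--273.

\bibitem[BK]{BK} \"O. Beyarslan, P. Kowalski, Model theory of fields with
virtually free group actions, Proc. London Math. Soc. 118 (2019),
221--256.

\bibitem[Ca]{Ca} B. Castle, Zilber's restricted trichotomy in
characteristic zero, J. Amer. Math. Soc. 37 (2024), 1041--1120.

\bibitem[CHY]{CHY} B. Castle, A. Hasson, J. Ye, Zilber's trichotomy in
Hausdorff geometric structures, arXiv:2405.02209.

\bibitem[C]{C} Z. Chatzidakis, A note on canonical bases and one-based
types in supersimple theories, Confluentes Math. 4 (2012), no. 3,
1250004.

\bibitem[CH]{CH} Z. Chatzidakis, E. Hrushovski, Model theory of
difference fields, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

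\bibitem[CH2]{CH2} Z. Chatzidakis, E. Hrushovski, Revisiting virtual
difference ideals, Model Theory 3 (2024).

\bibitem[CHP]{CHP} Z. Chatzidakis, E. Hrushovski, Y. Peterzil, Model
theory of difference fields, II: Periodic ideals and the trichotomy in
all characteristics, Proc. London Math. Soc. (3) 85 (2002), 257--311.

\bibitem[H]{H} E. Hrushovski, The Manin--Mumford conjecture and the model
theory of difference fields, Ann. Pure Appl. Logic 112 (2001), 43--115.

\bibitem[HPP]{HPP} E. Hrushovski, D. Palac\'\i n, A. Pillay, On the
canonical base property, Selecta Math. (N.S.) 19 (2013), 865--877.

\bibitem[MP]{MP} R. Moosa, A. Pillay, On canonical bases and internality
criteria, Illinois J. Math. 52 (2008), 901--917.

\bibitem[MS]{MS} R. Moosa, T. Scanlon, Model theory of fields with free
operators in characteristic zero, J. Math. Log. 14 (2014), 1450009.

\bibitem[P1]{P1} A. Pillay, {\em Geometric stability theory}, Oxford
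University Press, 1996.

\bibitem[P2]{P2} A. Pillay, Model-theoretic consequences of a theorem of
Campana and Fujiki, Fund. Math. 174 (2002), 187--192.

\bibitem[PZ]{PZ} A. Pillay, M. Ziegler, Jet spaces of varieties over
differential and difference fields, Selecta Math. (N.S.) 9 (2003),
579--599.

\bibitem[PR]{PR} R. Pink, D. Roessler, On $\psi$-invariant subvarieties
of semiabelian varieties and the Manin--Mumford conjecture, J. Algebraic
Geom. 13 (2004), 771--798.

\bibitem[Sh]{Sh} M. Shen, Foliations and rational connectedness in
positive characteristic, J. Algebraic Geom. 19 (2010), 531--553.

\bibitem[St]{St} The Stacks Project authors, {\em The Stacks Project},
{\tt stacks.math.columbia.edu}.

\bibitem[ZS]{ZS} O. Zariski, P. Samuel, {\em Commutative algebra},
Vol. II, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
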